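# A short proof of the Naito–Nomoto–Sagaki character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito, Nomoto and Sagaki proved that the graded character of the Demazure submodule $V^-_{w_0}(\lambda)$ of a level-zero extremal weight module is an explicit multiple of the specialized Macdonald polynomial $E_{w_0\lambda}(q,\infty)$. We prove this in all untwisted types without any path model. Both sides are eigenvectors of one finite triangular matrix, for the same simple eigenvalue. Two supplements recover their path formulas by the same method.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra with index set $I$, weight lattice $P$, coroot lattice $Q^\vee$, positive roots $\Delta^+$ with half-sum $\rho$, Weyl group $W$ and longest element $w_0$. Its untwisted affinization has index set $I_{\rm af}=I\sqcup\{0\}$, null root $\delta$ and Weyl group $W_{\rm af}$. The level-zero weights form the lattice $P\oplus\mathbb Z\delta$, on which translations act by $t(\beta)\nu=\nu-\langle\nu,\beta\rangle\delta$. Put $q=e^\delta$.

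Let $U$ be the quantum affine algebra, with Chevalley generators $\mathsf e_i,\mathsf f_i$ and negative part $U^-$. Let $V(\nu)$ be Kashiwara's extremal weight module, generated by $u_\nu$. For $x\in W_{\rm af}$, let $S_xu_\nu$ be the corresponding extremal vector of weight $x\nu$, and put $V_x^-(\nu)=U^-S_xu_\nu$.

Fix a dominant weight $\lambda=\sum_{i\in I}m_i\varpi_i$, and set
$$\lambda_-=w_0\lambda,\qquad c_\lambda=\prod_{i\in I}\prod_{r=1}^{m_i}(1-q^{-r})^{-1}.$$
The main theorem of [NNS] is the following.

**Theorem A.** $\operatorname{gch}V^-_{w_0}(\lambda)=c_\lambda\,E_{\lambda_-}(q,\infty)$.

### Previous work

The proof in [NNS] expands both sides over quantum Lakshmibai–Seshadri (QLS) paths. For the polynomial, it uses the Orr–Shimozono specialization [OS] of the Ram–Yip formula and a bijection from alcove walks to QLS paths. For the module, it uses the semi-infinite path model [INS], the description of Demazure crystals in that model [NS1], and a study of the semi-infinite Bruhat order.

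A second route uses generalized Weyl modules over current algebras, whose characters are again computed by alcove paths. It is due to Feigin–Makedonskyi [FM] and Feigin–Makedonskyi–Orr [FMO]; see also [No].

The closest work to ours is Kato's [Kat], which builds on the structure theory of Weyl modules and the geometry of semi-infinite flag varieties. He proves the Demazure recursion and the resulting difference equations for these characters, and notes that the equations characterize them. Demazure-operator identities for specialized Macdonald polynomials appear there as corollaries. Modules realizing $E_\mu(q,\infty)$ for other $\mu$ are constructed in [Kat, NS2].

### What is new

The contribution is the proof. We observe that the difference equation is the defining eigenvalue equation of $E_{\lambda_-}(q,t)$ evaluated at $t^{-1}=0$, and that the eigenvalue remains simple there. So no formula for either side is needed.

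The proof of Theorem A occupies §§2–3. It uses no alcove walks, LS paths, quantum Bruhat graph, semi-infinite Bruhat order, Weyl modules or geometry, and it does not use the $t=0$ theorem of [NS1]. Its inputs are:

- the definition of $E_\mu(q,t)$;
- Kashiwara's basic facts on global bases and extremal weight modules;
- Beck–Nakajima's results on imaginary root vectors, used only to evaluate the scalar $c_\lambda$.

The original proof also rests on these foundations. The idea of degenerating Hecke operators to Demazure operators goes back to Sanderson [S] and Ion [I], who used it at $t=0$ and level one. The triangularity argument is Cherednik's (see [M]), and the string argument is Kashiwara's [K93, K05].

Sections 4 and 5 are not needed for Theorem A. They give short proofs of the two path formulas of [NNS], namely Theorem B and Theorem 3.2.7 there.

## 2. One triangular matrix

Let $\Pi$ be the finite set $P\cap\operatorname{conv}(W\lambda)$, and put
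$$\mathcal V=\bigoplus_{\nu\in\Pi}\mathbb Q((q^{-1}))\,e^\nu .$$
Write $[e^\nu]F$ for the coefficient of $e^\nu$ in $F\in\mathcal V$.

For a real affine root $a$, let $D_a=(1-e^a)^{-1}(1-e^as_a)$, and write $D_i=D_{\alpha_i}$. With $n=\langle\nu,a^\vee\rangle$,
$$D_ae^\nu=\begin{cases}e^\nu+e^{\nu+a}+\dots+e^{s_a\nu}&\text{if }n\le0,\\[2pt] -\sum_{0<j<n}e^{\nu-ja}&\text{if }n>0.\end{cases}\tag{1}$$
Thus $D_a$ preserves $\mathcal V$ and is a projection onto the $s_a$-invariants. Also $wD_aw^{-1}=D_{wa}$.

The *inversions* of a reduced word $w=s_{i_1}\cdots s_{i_l}$ are the roots $a_k=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$. They are the positive roots that $w$ makes negative. Write $D_w=D_{i_1}\cdots D_{i_l}$.

Fix a strictly dominant $\beta\in Q^\vee$ and a reduced word $t(\beta)=s_{i_1}\cdots s_{i_l}$. Since $t(\beta)(\alpha+k\delta)=\alpha+(k-\langle\alpha,\beta\rangle)\delta$, all its inversions lie in $\Delta^++\mathbb Z\delta$. Put
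$$N=-\langle\lambda_-,\beta\rangle,\qquad \tau=t^{-1},\qquad T_i=\tau s_i+(1-\tau)D_i,\qquad Y=T_{i_1}\cdots T_{i_l}.$$
The $t^{1/2}T_i$ are the Demazure–Lusztig operators, and $t^{l/2}Y$ is Cherednik's operator $Y^\beta$. These are the conventions of [OS, §2], which [NNS] follows. We need only the following part of the definition of Macdonald polynomials [M, §5.2].

**(M)** $E_{\lambda_-}(q,t)$ is an eigenvector of $Y$ in $\bigoplus_{\nu\in\Pi}\mathbb Q(q,t)e^\nu$, and its coefficient of $e^{\lambda_-}$ is $1$.

Order $\Pi$ totally: first by increasing Euclidean length, then by decreasing $\langle\nu,\beta\rangle$, and then arbitrarily. For $\nu\in\Pi\setminus\{\lambda_-\}$, the difference $\nu-\lambda_-$ is a nonzero nonnegative combination of simple roots. Hence
$$-\langle\nu,\beta\rangle<N.\tag{2}$$
Since $\lambda_-$ also has maximal length, it is the last element of $\Pi$.

For $a\in\Delta^++\mathbb Z\delta$ and $\nu\in\Pi$, we have
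$$D_ae^\nu=\begin{cases}e^\nu+\text{earlier terms}&\text{if }\langle\nu,a^\vee\rangle\le0,\\ \text{earlier terms}&\text{otherwise.}\end{cases}\tag{3}$$
To see this, read (1) modulo $\delta$. Interior points of the segment $[\nu,s_a\nu]$ are shorter than $\nu$. The other endpoint occurs only when $n<0$, and it then has the same length as $\nu$ and a larger pairing with $\beta$.

**Lemma 1.** The limit $E=E_{\lambda_-}(q,\infty)$ exists. Every $F\in\mathcal V$ with $D_{t(\beta)}F=q^NF$ equals $([e^{\lambda_-}]F)\,E$.

*Proof.* Put $R_a=\tau+(1-\tau)D_a$. Since $s_iD_i=D_i$, we have $T_i=s_iR_{\alpha_i}$. Moving the reflections to the left gives
$$Y=t(\beta)R_{a_1}\cdots R_{a_l}.$$
By (3), the matrix of $Y$ is triangular. Its entries lie in $\mathbb Z[q^{\pm1},\tau]$, and its diagonal entries are
$$Y_{\nu\nu}=q^{-\langle\nu,\beta\rangle}\,\tau^{\#\{k\,:\,\langle\nu,a_k^\vee\rangle>0\}}.$$
The last of these is $q^N$, so $q^N$ is the eigenvalue in (M).

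For $F=\sum x_\nu e^\nu$, the equation $YF=q^NF$ reads
$$(q^N-Y_{\nu\nu})\,x_\nu=\sum_{\nu'>\nu}Y_{\nu\nu'}\,x_{\nu'}\qquad(\nu\ne\lambda_-).$$
By (2), each factor $q^N-Y_{\nu\nu}$ is nonzero, and remains so at $\tau=0$. By descending induction, the coefficients of $E_{\lambda_-}(q,t)$ are regular at $\tau=0$. Their values solve the system at $\tau=0$, and any solution of that system is determined by $x_{\lambda_-}$. Finally, $Y|_{\tau=0}=D_{t(\beta)}$. ∎

Let $O=W\lambda+\mathbb Z\delta$. Call a family $(F_\nu)_{\nu\in O}$ in $\mathcal V$ a *Demazure family* if
$$F_{\nu+\delta}=qF_\nu,\qquad\text{and}\qquad F_\nu=D_iF_{s_i\nu}\ \text{ whenever } i\in I_{\rm af},\ \langle\nu,\alpha_i^\vee\rangle\ge0.$$

**Proposition 2.** Every Demazure family satisfies
$$F_{w\lambda_-}=([e^\lambda]F_\lambda)\;D_wE\qquad(w\in W).$$

*Proof.* Suppose the inversions $a_k$ of a reduced word $w=s_{i_1}\cdots s_{i_l}$ in $W_{\rm af}$ lie in $\Delta^++\mathbb Z\delta$. Then
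$$\langle s_{i_{k+1}}\cdots s_{i_l}\lambda_-,\alpha_{i_k}^\vee\rangle=\langle\lambda_-,a_k^\vee\rangle\le0$$
for all $k$, so $F_{w\lambda_-}=D_wF_{\lambda_-}$. This applies to all $w\in W$ and to $w=t(\beta)$. In the latter case it gives
$$D_{t(\beta)}F_{\lambda_-}=F_{\lambda_-+N\delta}=q^NF_{\lambda_-}.$$
By Lemma 1, $F_{\lambda_-}=cE$ with $c=[e^{\lambda_-}]F_{\lambda_-}$.

By (3), each $D_i$ with $i\in I$ preserves the coefficient of $e^{\lambda_-}$. Since $F_\lambda=D_{w_0}F_{\lambda_-}$, we get $c=[e^{\lambda_-}]F_\lambda$. Moreover $F_\lambda=D_iF_{s_i\lambda}$ for all $i\in I$, so $F_\lambda$ is $W$-invariant. Hence $c=[e^\lambda]F_\lambda$. ∎

## 3. Proof of Theorem A

For $\nu\in O$, put $\chi_\nu=\operatorname{gch}U^-u_\nu$. We show that $(\chi_\nu)$ is a Demazure family and that $[e^\lambda]\chi_\lambda=c_\lambda$.

We use four standard facts. The first two are from [K94, §8] and are reviewed in [K05, §§2.6, 2.8].

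**(K1)** $V(\nu)$ is integrable, with crystal $B(\nu)$ and a global basis. For $x\in W_{\rm af}$, the map $u_{x\nu}\mapsto S_xu_\nu$ gives an isomorphism $V(x\nu)\cong V(\nu)$ respecting crystals and global bases.

**(K2)** $B(\nu)$ is a union of connected components of $B(\infty)\otimes t_\nu\otimes B(-\infty)$. Let $B^-(\nu)$ consist of its elements of the form $[b]=b\otimes t_\nu\otimes u_{-\infty}$. Their global basis vectors are $G(b)u_\nu$, and these form a basis of $U^-u_\nu$.

**(K3)** The weights of $V(\lambda)$ lie in $\Pi+\mathbb Z\delta$ [K02, Corollary 5.2].

**(K4)** If $b\in B(\infty)$ and $m=\varepsilon_i^*(b)$, then $G(b)\in U^-\mathsf f_i^{\,m}$ and $\varphi_i(b)\ge-m$ [K91, K93]. The inequality is the tensor product rule for Kashiwara's embedding $b\mapsto b'\otimes\tilde f_i^{\,m}b_i$ [K93, Theorem 2.2.1].

By (K1), $\operatorname{gch}V_x^-(\lambda)=\chi_{x\lambda}$. The weight spaces of $U^-$ are finite-dimensional and have nonpositive $\delta$-degree, so (K3) gives $\chi_\nu\in\mathcal V$.

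**Lemma 3.** $(\chi_\nu)_{\nu\in O}$ is a Demazure family.

*Proof.* The module $V(\nu+\delta)$ is $V(\nu)$ with all weights shifted by $\delta$, so $\chi_{\nu+\delta}=q\chi_\nu$.

Fix $i\in I_{\rm af}$ and put $n=\langle\nu,\alpha_i^\vee\rangle$. The tensor product rule gives:

- if $\varphi_i(b)+n\le0$, then $\tilde f_i[b]=0$;
- if $\varphi_i(b)+n>0$, then $\tilde f_i[b]=[\tilde f_ib]\neq0$ and $\tilde e_i[b]=[\tilde e_ib]$.

So $B^-(\nu)$ meets each $i$-string in the empty set, in its lowest element, or in the whole string. A string with lowest weight $\xi$ has character $D_ie^\xi$, and $D_i^2=D_i$. Therefore, for every $\nu\in O$,
$$D_i\chi_\nu=\sum_{p\in B^-(\nu),\ \tilde f_ip=0}D_ie^{\operatorname{wt}p}.\tag{4}$$

Now let $n\ge0$. By (K1), $B^-(s_i\nu)$ is identified with the subset of $B^-(\nu)$ whose global basis vectors span $U^-\mathsf f_i^{\,n}u_\nu$. This subset contains every $[b]\in B^-(\nu)$ killed by $\tilde f_i$. Indeed, for such $b$, (K4) gives $\varepsilon_i^*(b)\ge-\varphi_i(b)\ge n$, and hence $G(b)\in U^-\mathsf f_i^{\,n}$. So (4) yields $D_i\chi_{s_i\nu}=D_i\chi_\nu$.

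Finally, $\mathsf e_iu_\nu=0$, so $U^-u_\nu$ is stable under both $\mathsf e_i$ and $\mathsf f_i$. Its character is therefore $s_i$-invariant, and $D_i\chi_\nu=\chi_\nu$. ∎

To evaluate the scalar we use two results of Beck and Nakajima. Below, $\mathbf c=(c^{(i)})_{i\in I}$ runs over $I$-tuples of partitions, and $S^-_{\mathbf c}\in U^-$ is their Schur function in the imaginary root vectors. It has weight $-|\mathbf c|\delta$.

**(BN1)** (PBW basis, [BN, §3].) $U^-$ is spanned by products $X'S^-_{\mathbf c}X''$. Here $X'$ is a monomial in root vectors with weights in $-\Delta^++\mathbb Z\delta$, and $X''$ is a monomial in root vectors with weights in $\Delta^++\mathbb Z\delta$.

**(BN2)** ([BN, §4], in particular Proposition 4.10 and Corollary 4.15.) There is an embedding $V(\lambda)\hookrightarrow\bigotimes_iV(\varpi_i)^{\otimes m_i}$ under which
$$S^-_{\mathbf c}u_\lambda\longmapsto\prod_is_{c^{(i)}}(z_{i,1}^{-1},\dots,z_{i,m_i}^{-1})\cdot\bigotimes_iu_{\varpi_i}^{\otimes m_i}.$$
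Here $s_{c^{(i)}}$ is a Schur polynomial, and $z_{i,k}$ is the automorphism of weight $\delta$ of the $k$-th factor $V(\varpi_i)$.

**Lemma 4.** $[e^\lambda]\chi_\lambda=c_\lambda$.

*Proof.* By (K3), $X''u_\lambda=0$ unless $X''=1$. The weight of $X'S^-_{\mathbf c}u_\lambda$ lies in $\lambda+\mathbb Z\delta$ only if $X'=1$. So the vectors $S^-_{\mathbf c}u_\lambda$ span the part of $U^-u_\lambda$ with weights in $\lambda+\mathbb Z\delta$.

By (BN2), those for which each $c^{(i)}$ has at most $m_i$ parts are linearly independent, and the others vanish. The sum of $q^{-|\mathbf c|}$ over these tuples is $c_\lambda$. ∎

Proposition 2 and Lemmas 3 and 4 give
$$\operatorname{gch}V^-_{ww_0}(\lambda)=c_\lambda\,D_wE_{\lambda_-}(q,\infty)\qquad(w\in W).\tag{5}$$
**The case $w=1$ is Theorem A.** ∎

*Example.* Take $\mathfrak g=\mathfrak{sl}_2$, $\lambda=2\varpi$, $x=e^\varpi$ and $\beta=\alpha^\vee$. Then $t(\beta)=s_0s_1$ and $N=2$. For $F=x^{-2}+q^{-1}+q^{-2}+q^{-2}x^2$, formula (1) gives $D_1F=x^{-2}+1+q^{-1}+x^2$ and $D_0D_1F=q^2F$. Hence $F=E_{-2\varpi}(q,\infty)$.

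## 4. Supplement: the path formula for Demazure characters

The quantum Bruhat graph has vertex set $W$. It has an edge $x\to xs_\alpha$, labelled by $\alpha\in\Delta^+$, in two cases:

- $\ell(xs_\alpha)=\ell(x)+1$, and the edge has cost $0$;
- $\ell(xs_\alpha)=\ell(x)+1-2\langle\rho,\alpha^\vee\rangle$, and the edge has cost $\langle\lambda,\alpha^\vee\rangle$.

The cost of a shortest path from $x$ to $y$ depends only on $x\lambda$ and $y\lambda$ ([Po, Lemma 1], [L2, Lemma 7.2]). Call it $d(x\lambda,y\lambda)$. Extend $d$ to $O\times O$ by $d(\mu+a\delta,\nu+b\delta)=d(\mu,\nu)-a+b$.

A path $\psi\in\operatorname{QLS}(\lambda)$ starts at $0$ and has velocity $\nu_k\in W\lambda$ on $(\sigma_{k-1},\sigma_k)$, where $0=\sigma_0<\dots<\sigma_s=1$. The parabolic quantum Bruhat graph must contain a path from $\nu_{k+1}$ to $\nu_k$ whose labels $\alpha$ all satisfy $\sigma_k\langle\lambda,\alpha^\vee\rangle\in\mathbb Z$ [L2, §3]. Put $\kappa(\psi)=\nu_s$ and $\operatorname{wt}\psi=\psi(1)$. For $\mu\in O$, put
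$$\deg_\mu\psi=-d(\mu,\nu_s)-\sum_{k<s}\sigma_k\,d(\nu_{k+1},\nu_k),\qquad Z_\mu=\sum_{\psi\in\operatorname{QLS}(\lambda)}e^{\operatorname{wt}\psi}q^{\deg_\mu\psi}.$$
The sum is finite, the weights lie in $\Pi$ and the degrees are integers [L2, L3]. So $Z_\mu\in\mathcal V$.

**Theorem B** ([NNS]). We have $Z_{\lambda_-}=E_{\lambda_-}(q,\infty)$, and $\operatorname{gch}V_x^-(\lambda)=c_\lambda Z_{x\lambda}$ for all $x\in W$.

Fix $i\in I_{\rm af}$ and write $n(\nu)=\langle\nu,\alpha_i^\vee\rangle$. We use two known facts.

**(Q1)** ([L1, Lemma 7.7].) If $\mu,\nu\in O$ and $n(\mu)\ge0\ge n(\nu)$, then $d(s_i\mu,\nu)=d(\mu,\nu)=d(\mu,s_i\nu)$. For $i=0$, our extension of $d$ absorbs the correction terms in that lemma.

**(Q2)** ([L2, §2.3 and Theorem 3.3].) Littelmann's root operators partition $\operatorname{QLS}(\lambda)$ into $i$-strings. Put $H(\sigma)=n(\psi(\sigma))$. Then $\tilde f_i\psi=0$ exactly when $H(1)=\min H$. When nonzero, $\tilde e_i\psi$ is obtained by reflecting the velocities on an interval that ends at the first time $H$ attains its minimum. The velocities have $n<0$ on this interval, $n\le0$ just before it, and $n\ge0$ just after it.

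*Proof of Theorem B.* A *lift* $\pi$ of $\psi$ is a path with velocities $\hat\nu_k\in\nu_k+\mathbb Z\delta$ satisfying $d(\hat\nu_{k+1},\hat\nu_k)=0$. Lifts exist and are unique up to a common shift by $\mathbb Z\delta$. Summation by parts gives
$$e^{\operatorname{wt}\psi}q^{\deg_\mu\psi}=e^{\operatorname{wt}\pi}q^{-d(\mu,\kappa(\pi))}.$$

Applying the affine reflection $s_i$ on the interval in (Q2) turns a lift of $\psi$ into a lift of $\tilde e_i\psi$. To check this, let $\nu$ and $\nu'$ be the velocities just before and just after a given time. At the start of the interval and inside it, apply (Q1) to $(s_i\nu',\nu)$. At its end, apply (Q1) to $(\nu',\nu)$. In each case the condition $d=0$ is preserved.

So each string lifts to paths $\pi_0,\dots,\pi_r$, with $\pi_0$ lowest, whose total character is $D_iX$ for $X=e^{\operatorname{wt}\pi_0}$. By (Q2), $\kappa_0=\kappa(\pi_0)$ satisfies $n(\kappa_0)\le0$. Also by (Q2), only the first application of $\tilde e_i$ can change the final velocity. Hence $\pi_1,\dots,\pi_r$ share a final velocity $\kappa_1\in\{\kappa_0,s_i\kappa_0\}$; put $\kappa_1=\kappa_0$ if $r=0$. The contribution of the string to $Z_\mu$ is
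$$q^{-d(\mu,\kappa_0)}X+q^{-d(\mu,\kappa_1)}(D_i-1)X.\tag{6}$$

Let $n(\mu)\ge0$. By (Q1), $d(\mu,\kappa_1)=d(\mu,\kappa_0)=d(s_i\mu,\kappa_0)$. So (6) equals $q^{-d(s_i\mu,\kappa_0)}D_iX$. Since $D_i(D_i-1)=0$, this is $D_i$ applied to the contribution of the string to $Z_{s_i\mu}$. Thus $Z_\mu=D_iZ_{s_i\mu}$.

Clearly $Z_{\mu+\delta}=qZ_\mu$, so $(Z_\mu)$ is a Demazure family. Only the straight path has weight $\lambda$, so $[e^\lambda]Z_\lambda=1$. Proposition 2 and (5) finish the proof. ∎

## 5. Supplement: the path formula for every $E_\mu(q,\infty)$

A reduced word for $w_0$ orders $\Delta^+$ by its sequence of inversions. If the word ends in a word for $w$, then the set $\operatorname{Inv}w$ of inversions of $w$ is a final segment of $\Delta^+$.

For a final segment $J$, let $A(x,J)$ be the set of endpoints of paths from $x$ in the quantum Bruhat graph whose labels increase and lie in $J$. Put $\operatorname{EQB}(w)=A(w,\operatorname{Inv}w)$. For $C\subset W$, let $Z_\mu(C)$ be the part of the sum $Z_\mu$ with $\kappa(\psi)\in C\lambda$.

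**Theorem C** ([NNS, Theorem 3.2.7]). Let $\mu\in W\lambda$, and let $w$ be the longest element with $w\lambda=\mu$. Then $E_\mu(q,\infty)$ equals $Z^\circ_\mu:=Z_\mu(\operatorname{EQB}(w))$.

Write $\ell(x,u)$ for the directed distance in the graph. We use two more known facts.

**(Q3)** ([BFP, Theorem 6.4].) There is a unique label-increasing path from $x$ to $u$. It is a shortest path, and it is lexicographically first among shortest paths.

**(Q4)** ([L1, Lemma 7.7].) If $i\in I$, $s_ix>x$ and $s_iu<u$, then $\ell(x,u)=1+\ell(s_ix,u)=1+\ell(x,s_iu)$.

By (Q3),
$$u\in A(x,J)\iff\text{no shortest path from $x$ to $u$ starts with a label outside }J.\tag{7}$$
In particular, $\operatorname{EQB}(w)$ does not depend on the chosen word, and $\operatorname{EQB}(w_0)=W$.

*Proof of Theorem C.* The case $\mu=\lambda_-$ is part of Theorem B. Suppose $i\in I$ and $\langle\mu,\alpha_i^\vee\rangle=-m<0$. Put
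$$\nu=s_i\mu,\qquad v=s_iw,\qquad\gamma=v^{-1}\alpha_i,\qquad h=\langle\rho,\gamma^\vee\rangle.$$
Then $v$ is the longest element with $v\lambda=\nu$, and $\operatorname{Inv}w=\{\gamma\}\sqcup\operatorname{Inv}v$. Let $\epsilon=1$ if $h=1$, and $\epsilon=0$ otherwise. Every element of $W\lambda$ is reached from $\lambda_-$ by such steps $\mu\mapsto\nu$. So it suffices to show that both sides satisfy the Cherednik–Orr recursion [CO] (compare [NNS2]):
$$(D_i-1)F_\mu=(1-\epsilon q^{-m})F_\nu.\tag{8}$$

*The polynomials.* The standard intertwiner formula ([M, Chapter 5], [OS, §2]) reads
$$\tau E_\mu=(T_i+b)E_\nu,\qquad b=\frac{(1-\tau)q^{-m}\tau^h}{1-q^{-m}\tau^h}.$$
Since $(T_i-1)(T_i+\tau)=0$, it implies
$$(T_i+\tau-1-b)E_\mu=(1+b)(1-b/\tau)E_\nu.$$
As $\tau\to0$, we have $b\to0$ and $b/\tau\to\epsilon q^{-m}$. This proves inductively that the limits exist and satisfy (8).

*The path sums.* Let $W_\lambda$ be the stabilizer of $\lambda$. Choose the word for $w_0$ so that $w$, $v$ and the longest element of $W_\lambda$ all occur as suffixes. Put
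$$A=A(w,\operatorname{Inv}v),\qquad C=A(v,\operatorname{Inv}w).$$
The sets $A$, $C$, $\operatorname{EQB}(v)$ and $\operatorname{EQB}(w)$ are unions of cosets $uW_\lambda$. Indeed, the positive roots of $W_\lambda$ come last, and each coset carries a copy of the quantum Bruhat graph of $W_\lambda$, to which (Q3) applies.

The edge $v\to w$ has label $\gamma$ and cost $0$. The edge $w\to v$ exists exactly when $\epsilon=1$, and then has label $\gamma$ and cost $m$. Sort increasing paths by whether they begin with $\gamma$. By (Q3), this gives
$$Z_\nu(C)=Z_\mu(A)+Z_\nu^\circ,\qquad Z_\mu^\circ=Z_\mu(A)+\epsilon q^{-m}Z_\nu^\circ.$$
Hence $Z^\circ_\mu=Z_\nu(C)-(1-\epsilon q^{-m})Z^\circ_\nu$, and (8) follows from two claims.

*Claim 1: $D_iZ_\nu^\circ=0$.* If $s_iu<u$, then by (Q4) some shortest path from $v$ to $u$ begins with $v\to w$. By (7), $u\notin\operatorname{EQB}(v)$. Since $\operatorname{EQB}(v)$ is a union of cosets, every weight in $\operatorname{EQB}(v)\lambda$ therefore has $n>0$. So only the second terms of (6) occur in $Z_\nu^\circ$, and $D_i$ kills them.

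*Claim 2: $D_iZ_\nu(C)=Z_\nu(C)$.* By (7), $u\notin C$ exactly when $\ell(v,u)=1+\ell(y,u)$ for some $y\ne w$ covering $v$ in the Bruhat order. By the lifting property, every such $y$ has $s_iy>y$. Applying (Q4) to $v$ and to $y$ shows that the condition is unchanged by $u\mapsto s_iu$. So $s_iC=C$, and $Z_\nu(C)$ is a sum of whole contributions (6). Each is fixed by $D_i$, because $n(\nu)>0$. ∎
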